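\documentclass[aip,cha,preprint,numerical]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\e}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cZ}{\mathcal Z}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}
\title{Robust heterodimensional dynamics beyond the attractor-repeller collision}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a M\"obius circle map driven by the Anosov cat map, for which Chigarev, Kazakov, and Pikovsky found a heterodimensional cycle numerically. We prove that, for any nonzero driving, this map has a $C^1$-robust heterodimensional cycle for an open and dense set of frequency mismatches outside the synchronization tongue. If the M\"obius parameter is below $1/\sqrt5$, this set has full measure, and the map is robustly mixing on the whole three-dimensional torus. We also show that saddles of both types exist at all parameter values. Finally, we prove that for strong contraction the attractor and the repeller can collide along a non-periodic orbit, while every periodic orbit is still hyperbolic.
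\end{abstract}

\maketitle

\begin{quotation}
When a chaotic oscillator loses phase synchronization, its attractor meets a repeller. Orbits with different numbers of unstable directions can then become connected. Each individual connection requires a tuned parameter, so a computed example does not tell how common this behavior is. We show in a simple model that connections which survive all small perturbations are the rule. We also describe a loss of synchronization that is not triggered by the bifurcation of any periodic orbit.
\end{quotation}

\section{Introduction}

A heterodimensional cycle joins two hyperbolic sets with different unstable dimensions. A cycle between two periodic orbits is fragile. Bonatti and D\'iaz showed that cycles can be robust when one of the sets is a special horseshoe, called a \textit{blender} \cite{BD96,BD08}.

The general existence results are perturbative. Li and Turaev \cite{LT} obtain robust heterodimensional dynamics near a given nondegenerate cycle, in suitable two-parameter unfoldings. Crovisier and Potrie \cite{CP} prove that a $C^1$-open and dense set of partially hyperbolic diffeomorphisms with one-dimensional center consists of maps that have a trapping region or are robustly mixing. Neither result describes the whole parameter range of a prescribed family. For an explicit derived-from-Anosov family, Cantarino, Hammerlindl, and Tucker \cite{CHT} established robust cycles and robust transitivity on a short parameter interval, with computer assistance.

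Chigarev, Kazakov, and Pikovsky \cite{CKP} proposed that robust heterodimensional dynamics is created by the attractor-repeller collision which destroys chaotic phase synchronization \cite{PORZK}. For a M\"obius map driven by the cat map, they computed a cycle between two period-two saddles at one parameter value, and appealed to Ref.~\onlinecite{LT} for robustness. They argued that the heterodimensional regime occupies a transitional range of the frequency mismatch, beyond which no isolated periodic orbits remain. They also asked for a transition mediated by a non-periodic orbit.

In this paper we treat their model analytically. The main result, stated in Section~\ref{sec:model}, is that robust cycles occur for an open and dense set of mismatches in the entire desynchronized range. For moderate nonlinearity, including the value used in Ref.~\onlinecite{CKP}, this set has full measure and the map is robustly mixing. Section~\ref{sec:per} supplies the periodic orbits needed for the proof, and shows that the regime without isolated periodic orbits does not exist. The cycles are constructed in Section~\ref{sec:cyc}. In Section~\ref{sec:non} we answer the question about non-periodic transitions.

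Several ideas that we use are known. An irrational rotation and a Morse--Smale circle map are the standard building blocks of nonhyperbolic skew products \cite{GI,Hom,DGR}. Long passages near an elliptic periodic orbit were used for noncompact group extensions in Ref.~\onlinecite{MNT}. The task here is to find these structures in a given analytic family, without perturbing it.

\section{Model}
\label{sec:model}

Let $q=(t,s)\in\mathbb T^2$ and $T(t,s)=(2t+s,t+s)$. The model is the diffeomorphism $F(q,x)=(Tq,f_q(x))$ of $\mathbb T^3$, where
\begin{equation}
f_q(x)=x+c+\phi(t)-\frac1\pi\arctan\frac{\e\sin2\pi x}{1+\e\cos2\pi x},
\qquad \phi(t)=\mu\sin(2\pi t+\alpha).
\label{eq:map}
\end{equation}
The same formula defines the lift to $x\in\mathbb R$. Throughout, $0<\e<1$ and $\mu\ne0$. We fix $\e,\mu,\alpha$ and vary the mismatch $c$. The eigenvalues of $T$ are $\Lambda^{\pm1}$, with $\Lambda=(3+\sqrt5)/2$. We normalize the unstable and stable eigenvectors $e_u,e_s$ to have $t$-component one. The letter $C$ denotes positive constants.

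Identify $x$ with the line spanned by $(\cos\pi x,\sin\pi x)$. Then $f_q$ is the action of
\[
B(q)=e^{\pi(c+\phi(t))J}D,\quad
J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\quad
D=\begin{pmatrix}\kappa&0\\0&\kappa^{-1}\end{pmatrix},\quad
\kappa^2=\frac{1+\e}{1-\e}.
\]
Write $B^n(q)=B(T^{n-1}q)\cdots B(q)$. We have $\kappa^{-2}\le f_q'\le\kappa^2$, and $\kappa^2<\Lambda$ exactly when $\e<1/\sqrt5\approx0.447$. We say that the attractor and the repeller are \textit{separated} if $F$ has two disjoint continuous invariant graphs, one uniformly attracting and one uniformly repelling in $x$. This is equivalent to exponential growth of $\|B^n(q)\|$, uniform in $q$ \cite{Yoc}.

A point $p$ of period $m$ of $T$ is called \textit{hyperbolic} if $|\tr B^m(p)|>2$. Its fiber then contains two saddles $A_p$ and $R_p$, with one and two unstable directions, respectively. It is called \textit{elliptic} if $|\tr B^m(p)|<2$. The return map of its fiber is then conjugate to a rotation.

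The rotation number $\rho_p(c)=\lim x_n/n$ over $p$ is continuous and nondecreasing, and $\rho_p(c+1)=\rho_p(c)+1$. The point $p$ is elliptic exactly when $m\rho_p\notin\mathbb Z$, and there $\rho_p$ is strictly increasing. Let $[c_4(p),c_1(p)]$ be the zero set of $\rho_p$. Inside this interval $p$ is hyperbolic. At its ends the return map has a fixed point with multiplier one. Following the notation of Ref.~\onlinecite{CKP}, put
\[
c_1=\inf_pc_1(p),\qquad c_4=\sup_pc_4(p),\qquad \cZ=[c_4,c_1]+\mathbb Z .
\]
The set $\cZ$ is the synchronization tongue; it is empty if $c_4>c_1$. We will see that the attractor and the repeller are separated for $c_4<c<c_1$, and are not separated outside $\cZ$. Let $\cE$ be the set of $c$ for which some periodic point is elliptic. It is open and disjoint from $\cZ$.

The map $F$ has a \textit{robust heterodimensional cycle} if it has transitive hyperbolic sets $\Gamma,\Gamma'$ of different unstable dimensions whose continuations satisfy $W^u(\Gamma)\cap W^s(\Gamma')\ne\emptyset$ and $W^u(\Gamma')\cap W^s(\Gamma)\ne\emptyset$ for every diffeomorphism $C^1$-close to $F$. The perturbations need not be skew products.

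\begin{theorem}\label{th:main}
For any $0<\e<1$, $\mu\neq0$, and $\alpha$, there is an open set $\cR\subset\cE$ with the following properties.
\begin{itemize}
\item[(i)] For $c\in\cR$, the map $F$ has a robust heterodimensional cycle.
\item[(ii)] The set $\cE\setminus\cR$ has no accumulation points in $\cE$. If some $\rho_p(c)$ is irrational, then $c\in\cR$.
\item[(iii)] The set $\cR$ is dense in $\mathbb R\setminus\cZ$.
\item[(iv)] If $\e<1/\sqrt5$, then $\cR$ has full Lebesgue measure in $\mathbb R\setminus\cZ$. Moreover, for $c\in\cR$ every diffeomorphism $C^1$-close to $F$ is topologically mixing on $\mathbb T^3$.
\end{itemize}
\end{theorem}

Part (ii) gives explicit parameters. The fixed point $q=0$ is elliptic when $|\sin\pi(c+\mu\sin\alpha)|>\e$, so all such $c$ belong to $\cR$, apart from isolated values. For $\e=c=0.4$ and $\alpha=0$, as in Fig.~1(c) of Ref.~\onlinecite{CKP}, we get $(\tr B(0))^2=25/(21\Lambda)<4$. This is not an algebraic integer, so $\rho_0$ is irrational. That particular map therefore has a robust cycle and is robustly mixing.

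\section{Periodic orbits beyond the collision}
\label{sec:per}

\subsection{Density of parameters with elliptic orbits}

We start with a consequence of the topology of the torus.

\begin{lemma}\label{l:graph}
Let $c\notin\cZ$. Then $F$ has no continuous invariant graph. Moreover, there are a constant $K$ and points $q_n$ such that $\|B^n(q_n)\|\le K$ for all $n\ge1$.
\end{lemma}

\begin{proof}
Suppose that $\chi:\mathbb T^2\to\mathbb R/\mathbb Z$ is continuous and that $f_q(\chi(q))$ is everywhere within $\eta<1/2$ of $\chi(Tq)$. Then $\chi\circ T$ is homotopic to $\chi$. Since $1$ is not an eigenvalue of $T$, the map $\chi$ has a real lift. For this lift, $|f_q(\chi(q))-\chi(Tq)-k|\le\eta$ with an integer $k$ independent of $q$. Hence $\rho_p(c-\eta)\le k\le\rho_p(c+\eta)$ for all $p$, that is, $c_4-\eta\le c-k\le c_1+\eta$. This is impossible for small $\eta$.

Now suppose that $\|B^n(q)\|>K>1$ for some $n$ and all $q$. The most contracted direction $\chi(q)$ of $B^n(q)$ is continuous. A unit vector $\xi$ along $B(q)\chi(q)$ satisfies $|B^n(Tq)\xi|\le\kappa^2/K$. Its component orthogonal to $\chi(Tq)$ is therefore at most $\kappa^2/K^2$. By the first paragraph, $K$ cannot be large.
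\end{proof}

The next lemma adapts a result of Avila on locally constant matrix products (Proposition~6 of Ref.~\onlinecite{Yoc}).

\begin{lemma}\label{l:dense}
If $c\notin\overline{\cE}$, the attractor and the repeller are separated. In particular, they are separated for $c_4<c<c_1$, and $\cE$ is dense in $\mathbb R\setminus\cZ$.
\end{lemma}

\begin{proof}
Let $[c-\delta,c+\delta]$ miss $\cE$. Every $\rho_p$ is constant on this interval. Over $p$ we thus have lifted periodic orbits $x_j^\pm$ at the parameters $c\pm\delta$, with the same rotation number. The sequence $L_j=x_j^+-x_j^-$ is periodic, and we may assume $0\le L_0<1$. At the parameter $c$, the arc $[x_j^-,x_j^+]$ is mapped onto $[x_{j+1}^-+\delta,x_{j+1}^+-\delta]$. If $L_j\ge1$, all later terms exceed $1$, contrary to periodicity. It follows that $2\delta\le L_j\le1-2\delta/\kappa^2$.

Each arc is mapped into the next with margin $\delta$, so their Hilbert (cross-ratio) metrics are contracted by a uniform factor. Hence $\|B^n(p)\|$ grows exponentially, with constants independent of $p$. Periodic points are dense, so the same bound holds everywhere. By Lemma~\ref{l:graph}, this cannot happen outside $\cZ$.
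\end{proof}

\subsection{Measure of parameters with elliptic orbits}

For $\e<1/\sqrt5$ we can use the holonomies $H^u,H^s$ of Appendix~\ref{app:hol}. We close the orbit segments of Lemma~\ref{l:graph} into periodic orbits and magnify the parameter axis.

\begin{lemma}\label{l:full}
If $\e<1/\sqrt5$, then $\cE$ has full measure in $\mathbb R\setminus\cZ$.
\end{lemma}

\begin{proof}
Fix $c_0\notin\cZ$. We will find an open interval $I$ and numbers $\lambda_n\to\infty$ such that $c_0+I/(\pi\lambda_n)\subset\cE$. Then $c_0$ is not a density point of $\mathbb R\setminus\cE$, and the Lebesgue density theorem proves the lemma.

\textit{Closing.} At $c=c_0$, take $q_n$ from Lemma~\ref{l:graph} and put
\[
W_n(q)=\sum_{j=1}^nB^j(q)^\top B^j(q),\qquad \lambda_n=\tr W_n(q_n)\ge2n .
\]
Along a subsequence, $q_n\to q$, $T^nq_n\to q'$, $B^n(q_n)\to g$, and $W_n(q_n)/\lambda_n\to W\neq0$. Let $z=q+ve_s=q'+ue_u$ be any intersection of the stable line of $q$ with the unstable line of $q'$. For suitable $(u_n,v_n)\to(u,v)$, the point $p_n=q_n+v_ne_s+\Lambda^{-n}u_ne_u$ satisfies $T^np_n=p_n$.

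Let $H_j$ be the composition of the two holonomies from $T^jq_n$ to $T^jp_n$, so that $B^j(p_n)=H_jB^j(q_n)H_0^{-1}$. The $H_j$ are uniformly bounded for $0\le j\le n$, with $H_0\to H^s_{q,z}$ and $H_n\to H^u_{q',z}$. Thus $W_n(p_n)$ and $H_0^{-\top}W_n(q_n)H_0^{-1}$ are comparable as quadratic forms. Along a further subsequence,
\begin{equation}
B^n(p_n)\to H^u_{q',z}\,g\,(H^s_{q,z})^{-1},\qquad
\frac{W_n(p_n)}{\lambda_n}\to W',\qquad \ker W'=H^s_{q,z}\ker W .
\label{eq:close}
\end{equation}

\textit{Magnification.} At $c=c_0+\tau/(\pi\lambda_n)$, the product over $p_n$ equals
\[
M_n(\tau)=B^n(p_n)\,E_n\cdots E_1,\qquad
E_j=\exp\!\big(\tau JB^j(p_n)^\top B^j(p_n)/\lambda_n\big),
\]
where $B^j$ is still taken at $c_0$. These functions are entire and bounded by $Ce^{C|\tau|}$. A subsequence converges locally uniformly to some $M(\tau)$, with $M'(0)=M(0)JW'$. If $|\tr M(\tau)|<2$ for some real $\tau$ and some $z$, we have found $I$. Suppose that this never happens.

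For real $\tau$, the circle maps $M(\tau)$ then have a continuous family of lifts, each with a fixed point. The lifts are nondecreasing in $\tau$. The nonempty closed periodic sets $\{x:M(\tau)x\le x\}$ are nested, so they have a common point $x_+$. Likewise there is $x_-$ with $M(\tau)x_-\ge x_-$ for all $\tau$. Choose $x_-\le x_+<x_-+1$. Then $M(\tau)x_\pm$ stays in the proper arc $[x_-,x_+]$.

In the coordinate $e^{2\pi ix}$, real matrices preserve the unit disc, and $e^{\theta J}$ is multiplication by $e^{2i\theta}$. Hence the meromorphic function $M(\tau)x_\pm$ has modulus at most one for $\operatorname{Im}\tau>0$ and at least one for $\operatorname{Im}\tau<0$. If it were nonconstant, it would be open, and so would meet the unit circle only for real $\tau$. It would then omit an arc, contrary to Picard's theorem. So it is constant.

Differentiating at $\tau=0$ gives $\xi^\top W'\xi=0$ for $\xi$ along $x_\pm$. Since $W'\ge0$ is nonzero, $x_-=x_+$ is the line $\ker W'$, and $M(0)$ fixes it. By \eqref{eq:close}, $\ell=\ker W$ is a line, and $H^u_{q',z}g\ell=H^s_{q,z}\ell$ for every $z$.

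\textit{An invariant graph.} Lemma~\ref{l:glue} of Appendix~\ref{app:hol} now gives a continuous line field $\chi$, invariant under the holonomies, with $\chi(q)=\ell$ and $\chi(q')=g\ell$. Repeat the argument with the products $B^{n+1}(q_n)$. The limits $q$ and $W$ are unchanged, while $(q',g)$ becomes $(Tq',B(q')g)$. The new field agrees with $\chi$ on the dense stable line of $q$, hence everywhere. Therefore $B(q')\chi(q')=\chi(Tq')$. This relation extends along the dense unstable line of $q'$. So $\chi$ is an invariant graph, contrary to Lemma~\ref{l:graph}.
\end{proof}

\subsection{Persistence of saddles}

Reference~\onlinecite{CKP} follows the saddles with rotation number zero. However, an orbit of period $m$ can also carry saddles at the other integer values of $m\rho_p$. In fact, saddles never disappear altogether.

\begin{theorem}\label{th:saddle}
For all $0<\e<1$, $\mu\ne0$, $\alpha$, and $c$, some periodic point is hyperbolic.
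\end{theorem}

\begin{proof}
Suppose not. Kalinin proved that, for a H\"older matrix function over an Anosov map, if all periodic products have eigenvalues of modulus one, then $\sup_q\|B^n(q)\|=e^{o(n)}$ (Theorem~1.3 of Ref.~\onlinecite{Kal}). So the holonomies exist. In the spirit of Ref.~\onlinecite{KS}, we construct an invariant quadratic form.

Let $P=B(0)\ne\pm\Id$. For $z$ homoclinic to $0$, including $z=0$, let $\psi_z=H^s_{z,0}H^u_{0,z}$. Given such points $z_1,\dots,z_r$ and integers $k_i\ge0$, join the segments $T^jz_i$, $-n\le j<n+k_i$. The resulting closed pseudo-orbit is shadowed by a periodic orbit within $O(\Lambda^{-n})$. The product over the $i$th segment is $P^{n+k_i}\psi_{z_i}P^n$, up to holonomies $\Id+O(\Lambda^{-n})$ at its ends. All errors are amplified by at most $e^{o(n)}$, so
\begin{equation}
\limsup_{n\to\infty}\big|\tr\big(P^{2n+k_r}\psi_{z_r}\cdots P^{2n+k_1}\psi_{z_1}\big)\big|\le2 .
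\label{eq:tr}
\end{equation}
There are two cases.
\begin{itemize}
\item In some basis, $P=\pm\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. Then $\tr(P^{2n}\psi_z)=\tr\psi_z+2n(\psi_z)_{21}$. By \eqref{eq:tr}, $\psi_z$ is triangular with diagonal entries $\pm1$. Put $Q_0=\xi\xi^\top$, where $\xi$ is the eigenvector of $P$.
\item In some basis, $P$ is a rotation. Let $P^{2n}\to\Id$ in \eqref{eq:tr}. Every $g$ in the closed semigroup generated by $P$ and the $\psi_z$ then has $|\tr g|\le2$. Write $g=a\,\Id+bJ+g_0$, with $g_0$ symmetric and traceless. The traces of $g$ and $Pg$ bound $a$ and $b$, and $\|g_0\|^2=a^2+b^2-1$. The semigroup is therefore compact, hence a group. Averaging gives an invariant positive definite matrix $Q_0$.
\end{itemize}
In both cases $Q_0\ne0$ is fixed by $P$ and by all $\psi_z$ under the action $Q\mapsto gQg^\top$. Lemma~\ref{l:glue} extends it to a continuous field of symmetric matrices, invariant under the holonomies. On the unstable line of $0$, and hence everywhere,
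\begin{equation}
Q(Tq)=B(q)Q(q)B(q)^\top .
\label{eq:Q}
\end{equation}
Appendix~\ref{app:form} shows that no such field exists.
\end{proof}

\section{Heterodimensional cycles}
\label{sec:cyc}

In this section we prove Theorem~\ref{th:main}. Let $p$ be elliptic at $c_0$, with period $m$, and let $\omega=m\rho_p(c)$. We show that there is $\eta>0$ such that, for $c$ near $c_0$, a robust cycle exists whenever
\begin{equation}
\omega\text{ is irrational or has denominator at least }1/\eta .
\label{eq:omega}
\end{equation}
Since $\omega$ is continuous and strictly increasing, \eqref{eq:omega} holds in a punctured neighborhood of $c_0$. It holds at $c_0$ too if $\rho_p(c_0)$ is irrational.

\subsection{Return maps near an elliptic orbit}

In this subsection $T,\Lambda,B$ stand for $T^m,\Lambda^m,B^m$. Choose a M\"obius coordinate $y$, continuously in $c$, in which $P=B(p)$ is the rotation $y\mapsto y+\omega$. For a point $z$ homoclinic to $p$, the series $\sum_j\|B(T^jz)-P\|$ converges geometrically. By \eqref{eq:pert}, all products along its orbit are bounded, and the limit
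\[
\psi_z=\lim_{i,j\to\infty}P^{-j}B^{i+j}(T^{-i}z)P^{-i}
\]
exists and is continuous in $c$. This holds for every $\e$.

Some $\psi_z$ is not a rotation. Indeed, let $p'$ be hyperbolic at $c_0$, by Theorem~\ref{th:saddle}. Fix heteroclinic orbits from $p$ to $p'$ and back. Shadow them by homoclinic orbits which stay near $p'$ for longer and longer times. The product over this stay grows exponentially, while the products over the two tails remain bounded by \eqref{eq:pert}. Thus $\|\psi_z\|\to\infty$.

Fix $z=p+u_0e_u=p+v_0e_s$ with $\|\psi_z\|>1$. By the singular value decomposition, $\psi_z$ acts as $y\mapsto a'+h(y+a'')$, where $h$ is the action of $\operatorname{diag}(\|\psi_z\|,\|\psi_z\|^{-1})$. The map $h$ is odd, with an attracting fixed point $0$ and a repelling fixed point $1/2$. Put
\[
g_b(y)=b+h(y-b),\qquad\text{so that}\quad g_{1/2}=h^{-1}.
\]
Below, the constants in $O(\eta)$ depend only on $h$ and are uniform for $c$ near $c_0$.

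Consider the box $\Pi$ of points $(p+\delta Ue_u+\delta Se_s,y)$, with $|U|,|S|\le1$ and $y$ arbitrary. For $i+j=n$, the orbits that follow $z$ from $T^{-i}z$ to $T^jz$ define a branch $(U,S,y)\mapsto(\bar U,\bar S,\bar y)$ of $F^{mn}$, where
\[
U=\Lambda^{-i}u_0/\delta+\Lambda^{-n}\bar U,\qquad
\bar S=\Lambda^{-j}v_0/\delta+\Lambda^{-n}S .
\]
At step $l$, the base point differs from $T^{l-i}z$ by $\delta(\Lambda^{l-n}\bar Ue_u+\Lambda^{-l}Se_s)$. These deviations sum to $O(\delta)$. By \eqref{eq:pert} and the product rule, the matrix of the branch is $O(\delta)$-close to $B^n(T^{-i}z)$, and its derivatives in $\bar U,S$ are $O(\delta)$, uniformly in $i,j$. For large $i,j$, the matrix $B^n(T^{-i}z)$ is close to $P^j\psi_zP^i$. The latter acts as
\[
y\mapsto g_{b_i}(y)+n\omega+a'+a'',\qquad b_i=-i\omega-a'' .
\]

Given $\eta$, choose $\delta$ small and then $i_0$ large. By \eqref{eq:omega}, we can then choose $n$ such that $n\omega+a'+a''$ is within $\eta$ of an integer and the $b_i$, $i_0\le i\le n-i_0$, are $\eta$-dense in the circle. Put $N=mn$. We have obtained finitely many branches of $F^N$ with disjoint domains. For every $b$ there is one, which we call the branch $b$, satisfying
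\begin{equation}
(U,\bar S,\bar y)=\Phi_b(\bar U,S,y)=(0,0,g_b(y))+O(\eta)\quad\text{in }C^1,
\qquad |\bar U|,|S|\le1 .
\label{eq:cross}
\end{equation}
This is Shilnikov's cross form \cite{Shi}. By the implicit function theorem, \eqref{eq:cross} also holds for $G^N$ whenever $G$ is sufficiently $C^1$-close to $F$. From now on we work with such a $G$.

\subsection{Construction of the robust cycle}

An \textit{s-curve} is a graph $S\mapsto(U,y)$ in $\Pi$ over $[-1,1]$, with Lipschitz constant at most one. A \textit{u-curve} is such a graph $U\mapsto(S,y)$. The \textit{height} of a curve is the value of $y$ at the argument $0$.

Substitute a u-curve of height $y_0$ into \eqref{eq:cross}. The first equation determines $U=O(\eta)$ as a function of $\bar U$, by the contraction principle, with Lipschitz constant $O(\eta)$. So the image under the branch $b$ is a u-curve along which $y=g_b(y_0)+O(\eta)$. Solving the last equation of \eqref{eq:cross} for $y$, we see in the same way that the preimage of an s-curve of height $y_0$ is an s-curve along which $y=g_b^{-1}(y_0)+O(\eta)$.

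Choose $r>0$ with $h'<1$ on $[-3r,3r]$. Put $I=[-2r,2r]$ and $r'=r-h(r)>0$. For small $\eta$ the cycle is obtained as follows.
\begin{itemize}
\item For $|b|\le r$, the map $\Phi_b$ contracts $[-1,1]^2\times I$ into its interior, in the maximum norm. Thus each two-sided sequence of these branches is followed by exactly one orbit with $y\in I$. Contraction also implies that the cone $|dU|\ge\max(|dS|,|dy|)$ is invariant and expanded forward, and the complementary cone backward. These orbits form a transitive horseshoe $\Gamma$ of $G^N$ with one unstable direction. Let $A\in\Gamma$ be the fixed point of the branch $0$. Its local stable manifold is a graph $U=U(S,y)$ over $[-1,1]\times I$, of size $O(\eta)$ in $C^1$.
\item The inverse of $g_{1/2}$ contracts $I$. Hence the branch $1/2$ has a fixed point $R$ with two unstable directions. Its local unstable manifold is a graph $S=S(U,y)$ over $[-1,1]\times I$, also of size $O(\eta)$. It crosses $W^s(A)$ transversally. The local stable manifold of $R$ is an s-curve of height $O(\eta)$.
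\item Every s-curve of height $y_0\in[-r',r']$ meets $W^u(\Gamma)$; this is the blender property. Indeed, $g_b(0)=b-h(b)$ takes the value $y_0$ for some $|b|\le r$. The preimage under this branch is an s-curve with $y=O(\eta)$, so its height is again in $[-r',r']$. Repeating the step gives nested compact pieces of the original curve. The backward orbit of their common point follows the branches of $\Gamma$ with $y\in I$, and so converges to $\Gamma$.
\end{itemize}
In particular, $W^s(R)$ meets $W^u(\Gamma)$. The $G$-orbits of $\Gamma$ and $R$ therefore form a heterodimensional cycle for every $G$ near $F$.

\subsection{Mixing}

Let $\e<1/\sqrt5$. We show that both invariant manifolds of the fixed point $A$ of $G^N$ are dense.

Any height can be brought close to $0$ by iterating first one of $g_{\pm1/4}$ and then $g_0$. The number of steps depends only on $h$. The same is true for the inverse maps, with $g_{1/2}^{-1}$ in place of $g_0$. Hence, for small $\eta$, every u-curve meets $W^s(A)$ and every s-curve meets $W^u(\Gamma)$.

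Use coordinates $u,v$ along $e_u,e_s$. Since $f_q'\le\kappa^2<\Lambda$, there is $C_0$ such that, for every $0<\nu\le1$, the cone field
\[
|dv|\le\nu|du|,\qquad |dx|\le C_0|du|
\]
is strictly invariant under $F$, and $|du|$ is expanded in it. For fixed $\nu$ this persists for $G$. Every sufficiently long straight unstable segment crosses the base of $\Pi$ at $|S|\le1/2$. Take $\delta$ small in terms of $C_0$, and then $\nu$ small. Every sufficiently long curve tangent to the cone field then contains a u-curve.

Consequently, some forward $G^N$-iterate of any nonempty open set contains a u-curve. Likewise some backward iterate contains an s-curve. So $W^s(A)$ and $W^u(\Gamma)$ are dense. Replacing the remote past of an itinerary by the branch $0$ shows that $W^u(A)$ is dense in $W^u(\Gamma)$. By the inclination lemma, $G^N$ is topologically mixing, and hence so is $G$.

Define $\cR$ as the set of $c\in\cE$ at which $F$ has a robust cycle and, if $\e<1/\sqrt5$, is robustly mixing. It is open, and we have proved (i) and (ii). In particular, $\cE\setminus\cR$ is countable. Lemmas~\ref{l:dense} and~\ref{l:full} now give (iii) and (iv). This proves Theorem~\ref{th:main}.

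\subsection{Cycles between given saddles}

The shooting procedure of Ref.~\onlinecite{CKP} can also be justified, for any pair of saddles.

\begin{proposition}
Let $p$ and $p'$, possibly equal, be hyperbolic for all $c$ in an open interval disjoint from $\cZ$. Then $A_p$ and $R_{p'}$ are joined by a heterodimensional cycle for a dense set of $c$ in this interval.
\end{proposition}

\begin{proof}
Over a base point heteroclinic from $p'$ to $p$, each of $W^u(R_{p'})$ and $W^s(A_p)$ contains the whole fiber except one point. So they always intersect.

By Lemma~\ref{l:dense}, any subinterval contains a segment $[c',c'']$ on which some $p''$ is elliptic. Fix $0<\delta<(c''-c')/2$. Take a base orbit from the local unstable segment of $p$ to the local stable segment of $p'$ which, apart from a bounded number of steps, follows $p''$ for $n$ steps with an error at most $\delta$ in $\phi$. Start over it on $W^u_{\rm loc}(A_p)$, and let $d_n(c)$ be the final lifted height above $W^s_{\rm loc}(R_{p'})$. This function is continuous, and by monotonicity
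\[
d_n(c'')-d_n(c')\ge n\,[\rho_{p''}(c''-\delta)-\rho_{p''}(c'+\delta)]-C .
\]
For large $n$ it takes an integer value, which gives the second connection.
\end{proof}

\section{Collision along a non-periodic orbit}
\label{sec:non}

Matrix products can fail to be uniformly hyperbolic although all periodic products are hyperbolic. Examples over shifts are given in Refs.~\onlinecite{ABY,Vel}. Under quasiperiodic forcing, collisions can occur along \textit{sink-source orbits}, which expand the fiber in both directions of time \cite{Jag}. We show that such an orbit can cause the collision in the model \eqref{eq:map} itself.

\begin{theorem}\label{th:non}
Let $0<\mu<1/4$ and $0<d_0<1$. For every $\e$ sufficiently close to $1$, there is a set of phases $\alpha$, of Hausdorff dimension at least $d_0$, with the following property. We have $c_4<c_1$, every periodic point is hyperbolic at $c=c_1$, and the attractor and the repeller touch there along a non-periodic orbit. For one of these phases, this orbit completes a heterodimensional cycle between the two fixed points of $F$.
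\end{theorem}

\subsection{A reversible form of the map}

Put $\sigma=1/\kappa$, $w=1/2-x$, $a=1/2-\mu-c$, and $2\pi t^*=\pi/2-\alpha$. The pair $(t_0,t_1)$ serves as coordinates on $\mathbb T^2$, and the model becomes
\begin{equation}
t_{n+1}+t_{n-1}=3t_n,\qquad w_{n+1}+\bar w_n=a+V(t_n),\qquad \bar w_n=k(w_n).
\label{eq:w}
\end{equation}
Here $V(t)=\mu(1-\cos2\pi(t-t^*))$, and $k(w)=\pi^{-1}\arctan(\sigma^2\cot\pi w)$ on $(0,1)$, extended continuously by $k(w+1)=k(w)-1$. On $[0,1/2]$, the function $k$ is a decreasing involution with the fixed point $\beta=\pi^{-1}\arctan\sigma$, and
\begin{equation}
|k'(w)|=\frac{\sigma^2}{\sin^2\pi w+\sigma^4\cos^2\pi w}\ge\sigma^2 .
\label{eq:k}
\end{equation}
Thus $|k'|$ decreases on $[0,1/2]$, $|k'(\beta)|=1$, and $k''=O(1/\sigma)$ on $[\beta/2,1/2]$. On compact subsets of $(0,1)$ we have $k=O(\sigma^2)$ in $C^3$. For any integer $l$, the reversal $(t_n,w_n)\mapsto(t_{l-n},\bar w_{l+1-n})$ preserves the solutions of \eqref{eq:w} that lie in $(0,1/2)$.

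Let $t^\theta_n=t^\theta_{1-n}$ be the base orbit with $t_0=t_1=\theta$. Let $\Theta$ be the set of $\theta$ for which $t_n^\theta$ stays at distance at least $\gamma$ from $\theta$ for all $n\ge2$. These orbits are not periodic. We have $t_n^\theta-\theta=j_n\theta$, where $j_2,j_3,\ldots=1,4,12,33,\ldots$ and $j_{n+1}\ge2j_n$. For such a sequence, Pollington \cite{Pol} proved that the set of $\theta$ with $\operatorname{dist}(j_n\theta,\mathbb Z)\ge\gamma$ for all $n$ has dimension at least $d_0$ if $\gamma$ is small enough. Fix such a $\gamma\le1/3$. Then $\Theta$ also contains $\theta_0=(\sqrt5-1)/2$, whose orbit $t_n=\Lambda^{1-n}\theta_0$, $n\ge1$, is homoclinic to $0$.

Below, $\theta\in\Theta$, constants depend only on $\mu$ and $\gamma$, and $\sigma$ is small. Put $V_0=\mu(1-\cos(\pi\gamma/2))$. Then $V\ge V_0$ at distance at least $\gamma/4$ from $t^*$.

\subsection{The critical orbit}

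Multiply $k$ by a fixed smooth cutoff, supported in $(0,1)$ and equal to one on $[V_0/2,1/2]$, and call the result $\hat k$. With $\hat k$ in place of $k$, recurrence \eqref{eq:w} has a unique bounded solution $\hat w_n$. Write $\hat w_1=a+V(t_0)-\Sigma(t_0,t_1)$, where
\[
\Sigma=\hat k\big(a+V(t_{-1})-\Sigma\circ T^{-1}\big).
\]
The right side is a $C^0$-contraction in $\Sigma$ and preserves a $C^3$-ball of radius $C\sigma^2$. Hence $\Sigma=O(\sigma^2)$ in $C^2$, jointly in $(t_0,t_1,a,t^*)$. In particular, $\hat w_1$ increases with $a$.

Put $X(t_0,t_1)=\hat w_1-\beta$ and $Y(t_0,t_1)=X(t_1,t_0)$. We require $X=0$ and $\nabla(X+Y)=0$ at $(\theta,\theta)$. By symmetry, these are two equations:
\[
a+V(\theta)-\beta=\Sigma(\theta,\theta),\qquad
V'(\theta)=(\partial_{t_0}+\partial_{t_1})\Sigma(\theta,\theta).
\]
Since $V''(t^*)>0$, the implicit function theorem gives a solution $a=a^*=\beta+O(\sigma^2)$, $t^*=\theta+O(\sigma^2)$, with the errors estimated in $C^1$ in $\theta$. Thus $\theta\mapsto\alpha$ preserves Hausdorff dimension. Fix this $t^*$, let $c^*=1/2-\mu-a^*$, and take $X,Y$ at $a^*$ from now on. For small $d=\max(|t_0-\theta|,|t_1-\theta|)$, convexity of $V$ near $t^*$ gives
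\begin{equation}
X+Y\ge d^2/C,\qquad X,\,Y\ge-C\sigma^2d .
\label{eq:XY}
\end{equation}

Over $t^\theta$ we have $\hat w_n\in[V_0/2,1/2)$ for $n\le0$, and $\hat w_1=\beta$. This half-orbit solves \eqref{eq:w}. Since $k(\beta)=\beta$, the reversal with $l=1$ completes it to a full orbit. Along it, $|k'(w_n)|\le C\sigma^2$ for $n\le0$, and $|k'(w_n)|\ge1/(C\sigma^2)$ for $n\ge2$. It is a sink-source orbit. If the attractor and the repeller were separated at $c^*$, it would belong to both, so they are not separated.

\subsection{Absence of tangent bifurcations}

At $a=2\beta$, all fiber maps send $[\beta,1/2]$ into itself. This parameter lies in $[c_4,c_1]$, and therefore $c_4<c^*$. We claim that $c_1(p)>c^*$ for every periodic point $p$.

Otherwise, for some $a\in[a^*,2\beta]$, recurrence \eqref{eq:w} has a periodic solution for which the product of the $|k'(w_n)|$ over a period equals one. We exclude this in four steps.
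\begin{itemize}
\item \textit{The solution lies in $(0,1/2)$ modulo one.} Since $a+V<1/2$, orbits cross the points of $\frac12\mathbb Z$ only downward. So the solution lies in $(0,1/2)$ or in $(1/2,1)$. In the second case \eqref{eq:w} gives $w_n\le1/2+2\mu+2\beta$. Then $k(w_n)=O(\sigma^2)$ and $w_{n+1}<1/2$, a contradiction.

\item \textit{The base orbit passes close to $(\theta,\theta)$.} Define positive periodic weights by $r_{n-1}=|k'(w_n)|r_n$. The reversal replaces them by $r_{l-n}$. Shift time so that $r_0$ is maximal. Then $\bar w_0\le\beta$ and $w_1\le\beta$, so $V(t_0)=O(\sigma)$. Since $\bar w_0+w_1\ge a^*$, we may assume $w_1\ge\beta/3$, after a reversal with $l=0$ if necessary. Then $|k'(w_1)|\le C$, $\bar w_1\le C\sigma$, and $r_1\ge r_0/C$. From $r_2\le r_0$ and \eqref{eq:k} we get $w_2\le C\sigma$, so $V(t_1)=O(\sigma)$ as well. Thus $d\le C\sqrt\sigma$. Also $d>0$, because $t^\theta$ is not periodic.

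\item \textit{The solution is close to $\hat w$.} Let $L$ be the largest integer with $4^Ld\le\gamma/2$; it is large when $\sigma$ is small. We have $|t_n-t_n^\theta|\le4^{|n|}d$, so $\bar w_n+w_{n+1}\ge V_0$ for $-L\le n\le-1$. In this range, $w_n\ge\beta$ implies $w_{n+1}\ge V_0/2$. Similarly, $w_{n+1}<\beta$ implies $\bar w_n\ge V_0/2$, and hence $w_n<\beta$ and $|k'(w_n)|\ge1/(C\sigma^2)$. Let $j=\lfloor L/3\rfloor$. If $w_{-j}<\beta$, then
\[
\frac{r_{-L-1}}{r_0}=\prod_{n=-L}^0|k'(w_n)|\ge C^{-L}\sigma^{-2(L-2j-1)} .
\]
The right side tends to infinity as $\sigma\to0$, contrary to the choice of $r_0$. So $w_n\ge V_0/2$ for $-j<n\le0$, and $k=\hat k$ at these points. Since $d>\gamma4^{-L}/8$, we obtain
\[
|w_1-\hat w_1|\le(C\sigma^2)^j\le\sigma^2d^2 .
\]
As $a\ge a^*$, it follows that $w_1-\beta\ge X-\sigma^2d^2$. The weight $r_1$ is comparable to the maximum, so the same argument applies after the reversal with $l=1$. It gives $\bar w_1-\beta\ge Y-\sigma^2d^2$.

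\item \textit{These bounds are incompatible.} By \eqref{eq:XY}, $w_1+\bar w_1-2\beta\ge d^2/C$, and the smaller of $w_1,\bar w_1$ lies in $[\beta-C\sigma^2d,\beta]$. But $w+k(w)-2\beta$ has a double zero at $\beta$, and $k''=O(1/\sigma)$. Hence $w_1+\bar w_1-2\beta\le C\sigma^3d^2$, which is a contradiction for small $\sigma$.
\end{itemize}

Thus $c_4(p)<c^*<c_1(p)$, and every $p$ is hyperbolic at $c^*$. By Lemma~\ref{l:dense}, $c^*\notin(c_4,c_1)$, so $c^*=c_1$.

For $c$ slightly below $c_1$, the half-orbit $\hat w_n$, $n\le1$, over $t^\theta$ expands the fiber backward in time, so it lies on the attractor. Its reversal lies on the repeller. At $n=1$ both tend to $\beta$ as $c\to c_1$. Finally, for $\theta=\theta_0$ the sink-source orbit tends to the saddle $A_0$ in the past and to $R_0$ in the future. The fiber over $0$ provides the opposite connection. This proves Theorem~\ref{th:non}.

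\section{Conclusion}

Robust heterodimensional dynamics in the driven M\"obius map is not confined to a transitional zone. It occurs on an open and dense set of mismatches outside the tongue. For $\e<1/\sqrt5$, almost every mismatch gives one of two pictures: separated attractor and repeller, or a robustly mixing torus with a robust heterodimensional cycle. Saddles of both types exist at every parameter value. This removes the apparent conflict, noted in Ref.~\onlinecite{CKP}, between a negative Lyapunov exponent and the periodic data. For strong contraction, the collision need not involve a tangent bifurcation, and it can itself be a heterodimensional cycle.

We have not shown that the exceptional set in Theorem~\ref{th:main} is empty, or that it has measure zero when $\e\ge1/\sqrt5$. It also remains open whether non-periodic collisions occur at $\e=0.4$, or for a set of phases of positive measure.

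\section*{Data availability}
No data were generated for this work.

\appendix

\section{Products along nearby orbits}
\label{app:hol}

Suppose that all products of consecutive matrices in a sequence $M_j$ have norm at most $K\ge1$, and that $\sum\|M_j'-M_j\|\le\delta$. Expanding in the differences gives
\begin{equation}
\|M'_j\cdots M'_i-M_j\cdots M_i\|\le K(e^{K\delta}-1).
\label{eq:pert}
\end{equation}

Now assume that $\sum_n\Lambda^{-n}\sup_q\|B^n(q)\|^2<\infty$. This holds if $\e<1/\sqrt5$, and also if the growth is subexponential. The holonomies \cite{BGV} are
\[
H^u_{q,q'}=\lim_{n\to\infty}B^n(T^{-n}q')B^n(T^{-n}q)^{-1},\qquad
H^s_{q,q'}=\lim_{n\to\infty}B^n(q')^{-1}B^n(q),
\]
for $q'=q+ue_u$ and $q'=q+ve_s$, respectively. In our model each is an ordered product of factors $\exp(\pi\delta_jC_jJC_j^{-1})$, where
\begin{align*}
H^u:&\quad \delta_j=\phi(t_{-j}+\Lambda^{-j}u)-\phi(t_{-j}), & C_j&=B^{j-1}(T^{1-j}q), & j&\ge1,\\
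H^s:&\quad \delta_j=\phi(t_j)-\phi(t_j+\Lambda^{-j}v), & C_j&=B^{j+1}(q)^{-1}, & j&\ge0 .
\end{align*}
These products converge uniformly for $q\in\mathbb T^2$ and bounded complex $u,v$. So the holonomies are continuous, are entire in $u$ and $v$, and equal $\Id+O(|u|)$ and $\Id+O(|v|)$ for small displacements. Moreover,
\begin{equation}
\log\|H^u\|\le C|u|e^{2\pi|u|/\Lambda},\qquad \log\|H^s\|\le C|v|e^{2\pi|v|}.
\label{eq:growth}
\end{equation}
They compose along each line and satisfy $H_{Tq,Tq'}B(q)=B(q')H_{q,q'}$.

\begin{lemma}\label{l:glue}
Transport a direction, or a symmetric matrix, by $H^u$ along a whole unstable line. Transport another by $H^s$ along a whole stable line. If the two fields agree at all intersections of the lines, they extend to one continuous field on $\mathbb T^2$, invariant under both holonomies.
\end{lemma}

\begin{proof}
The intersections are dense in each line and in the torus. If $z$ and $z+ue_u+ve_s$ are two nearby intersections, then $z+ue_u$ is one too. The two values therefore differ by the action of a matrix $\Id+O(|u|+|v|)$. Hence the field is bounded and Lipschitz on the intersections, and extends continuously. The extension agrees with the given fields on the two lines. Invariance follows from the density of these lines and the continuity of the holonomies.
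\end{proof}

\section{Absence of an invariant quadratic form}
\label{app:form}

Let $Q\not\equiv0$ be a continuous field of real symmetric matrices which satisfies \eqref{eq:Q} and is invariant under the holonomies. We derive a contradiction by comparing growth rates in the complex domain.

Put $\mathcal M(Y)=\exp(CYe^{2\pi Y})$ for $Y\ge1$. By \eqref{eq:growth}, $Q(q+ue_u)$ and $Q(q+ve_s)$ extend to entire functions, bounded by $\mathcal M(Y)$ for $|u|\le\Lambda Y$ and $|v|\le Y$. Imaginary shifts in the Fourier integral give, for $k\in\mathbb Z^2$,
\[
\|\hat Q(k)\|\le\mathcal M(Y)e^{-2\pi\Lambda Y|k\cdot e_u|},\qquad
\|\hat Q(k)\|\le\mathcal M(Y)e^{-2\pi Y|k\cdot e_s|}.
\]
Let $Y=Y_1+Y_2$, with $Y_1=|u|/\Lambda+1$ and $Y_2=|v|+1$. Take the geometric mean of the two bounds with weights $Y_1/Y$ and $Y_2/Y$. It follows that the Fourier series converges on $\mathbb C^2$, and
\begin{equation}
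\|Q(q+ue_u+ve_s)\|\le C\mathcal M(|u|/\Lambda+|v|+2).
\label{eq:entire}
\end{equation}

Put $Z(Q)=Q_{11}-Q_{22}+2iQ_{12}$. Equation \eqref{eq:Q} implies
\[
Z(Q(Tq))=e^{2\pi i(c+\phi(t))}Z(DQ(q)D).
\]
If both sides vanished identically, $Q$ and $DQD$ would both be scalar, which forces $Q=0$. Choose $q$ where they do not vanish, and restrict the identity to the line $q+\zeta(e_u+e_s)$. We get $Z_1=e^gZ_0$, where $Z_0,Z_1$ are entire and nonzero at $\zeta=0$, and $g(\zeta)=2\pi i(c+\phi(t+2\zeta))$.

Apply \eqref{eq:entire} with $(u,v)=(\zeta,\zeta)$ and with $(u,v)=(\Lambda\zeta,\zeta/\Lambda)$. In both cases $|u|/\Lambda+|v|=(1+1/\Lambda)|\zeta|$, and $1+1/\Lambda<3/2$. Hence $\log|Z_j|\le Ce^{3\pi r}$ on the circle $|\zeta|=r$. By Jensen's inequality, the mean of $\big|\log|Z_j|\big|$ on this circle obeys a bound of the same form. So does the mean of $|\operatorname{Re}g|$. The Schwarz formula then gives $|g(\zeta)|\le Cre^{3\pi r}$ for $|\zeta|\le r-1$. But $|g(ir)|\sim\pi|\mu|e^{4\pi r}$ as $r\to\infty$. Since $\mu\ne0$, this is a contradiction.

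\begin{thebibliography}{99}
\bibitem{BD96} C.~Bonatti and L.~J. D\'iaz, ``Persistent nonhyperbolic transitive diffeomorphisms,'' Ann. Math. \textbf{143}, 357--396 (1996).
\bibitem{BD08} C.~Bonatti and L.~J. D\'iaz, ``Robust heterodimensional cycles and $C^1$-generic dynamics,'' J. Inst. Math. Jussieu \textbf{7}, 469--525 (2008).
\bibitem{LT} D.~Li and D.~Turaev, ``Persistence of heterodimensional cycles,'' Invent. Math. \textbf{236} (2024); arXiv:2105.03739.
\bibitem{CP} S.~Crovisier and R.~Potrie, ``Robust transitivity versus trapping regions for partially hyperbolic diffeomorphisms,'' arXiv:2607.04496 (2026).
\bibitem{CHT} M.~Cantarino, A.~Hammerlindl, and W.~Tucker, ``A computer-assisted proof of robust transitivity,'' arXiv:2609.10120 (2026).
\bibitem{CKP} V.~Chigarev, A.~Kazakov, and A.~Pikovsky, ``Attractor-repeller collision and the heterodimensional dynamics,'' arXiv:2305.18172 (2023).
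\bibitem{PORZK} A.~Pikovsky, G.~Osipov, M.~Rosenblum, M.~Zaks, and J.~Kurths, ``Attractor-repeller collision and eyelet intermittency at the transition to phase synchronization,'' Phys. Rev. Lett. \textbf{79}, 47--50 (1997).
\bibitem{GI} A.~S. Gorodetski and Yu.~S. Ilyashenko, ``Certain new robust properties of invariant sets and attractors of dynamical systems,'' Funct. Anal. Appl. \textbf{33}, 95--105 (1999).
\bibitem{Hom} A.~J. Homburg, ``Circle diffeomorphisms forced by expanding circle maps,'' arXiv:1108.1093 (2011).
\bibitem{DGR} L.~J. D\'iaz, K.~Gelfert, and M.~Rams, ``Entropy spectrum of Lyapunov exponents for nonhyperbolic step skew-products and elliptic cocycles,'' arXiv:1610.07167 (2016).
\bibitem{MNT} I.~Melbourne, V.~Ni\c{t}ic\u{a}, and A.~T\"or\"ok, ``Stable transitivity of certain noncompact extensions of hyperbolic systems,'' Ann. Henri Poincar\'e \textbf{6}, 725--746 (2005).
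\bibitem{Yoc} J.-C. Yoccoz, ``Some questions and remarks about $SL(2,\mathbb R)$ cocycles,'' in \textit{Modern Dynamical Systems and Applications} (Cambridge University Press, 2004), pp.~447--458.
\bibitem{Kal} B.~Kalinin, ``Liv\v{s}ic theorem for matrix cocycles,'' Ann. Math. \textbf{173}, 1025--1042 (2011).
\bibitem{KS} B.~Kalinin and V.~Sadovskaya, ``Linear cocycles over hyperbolic systems and criteria of conformality,'' J. Mod. Dyn. \textbf{4}, 419--441 (2010).
\bibitem{Shi} L.~P. Shilnikov, ``On a Poincar\'e--Birkhoff problem,'' Math. USSR Sb. \textbf{3}, 353--371 (1967).
\bibitem{ABY} A.~Avila, J.~Bochi, and J.-C. Yoccoz, ``Uniformly hyperbolic finite-valued $SL(2,\mathbb R)$-cocycles,'' Comment. Math. Helv. \textbf{85}, 813--884 (2010).
\bibitem{Vel} R.~Velozo, ``Characterization of uniform hyperbolicity for fiber-bunched cocycles,'' arXiv:1807.11335 (2018).
\bibitem{Jag} T.~J\"ager, ``The creation of strange non-chaotic attractors in non-smooth saddle-node bifurcations,'' Mem. Amer. Math. Soc. \textbf{201} (2009).
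\bibitem{Pol} A.~D. Pollington, ``On the density of sequence $\{n_k\xi\}$,'' Illinois J. Math. \textbf{23}, 511--515 (1979).
\bibitem{BGV} C.~Bonatti, X.~G\'omez-Mont, and M.~Viana, ``G\'en\'ericit\'e d'exposants de Lyapunov non-nuls pour des produits d\'eterministes de matrices,'' Ann. Inst. H. Poincar\'e C \textbf{20}, 579--624 (2003).
\end{thebibliography}

\end{document}
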